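\documentclass[a4paper, oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb, mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\DW}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\free}{\mathsf{f}}
\newcommand{\diri}{\mathsf{d}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\APS}{Ind_{APS}}
\DeclareMathOperator{\Ker}{Ker}
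\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\SF}{sf}

\title[The APS index and domain walls at finite mass]{The Atiyah-Patodi-Singer index and domain-wall fermions of arbitrary mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fukaya, Furuta, Matsuo, Onogi, Yamaguchi, and Yamashita expressed the Atiyah-Patodi-Singer index through the eta invariant of a domain-wall fermion Dirac operator, assuming a large mass, a product collar, and an invertible boundary operator.
We prove an exact formula that needs none of these assumptions.
In it, the boundary operator is half the difference of two Dirichlet-to-Neumann operators.
We deduce the optimal mass threshold in the original theorem.
We also obtain the usual Atiyah-Patodi-Singer index when the collar is not a product and the boundary operator has a kernel, above a threshold of optimal order.
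Throughout, the eta invariant is that of the discontinuous operator itself, whose eta function we show to be regular at the origin.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Atiyah-Patodi-Singer index theorem~\cite{APS} governs the cancellation of anomalies between the bulk and the surface of a topological insulator~\cite{Witten}.
The index is defined with a massless operator and a non-local boundary condition, neither of which is present in the material.
Fukaya, Onogi, and Yamaguchi~\cite{FOY} found that it can be read off from a massive operator on a closed manifold, whose mass changes sign across a hypersurface.
Their formula was made into a general theorem by Fukaya, Furuta, Matsuo, Onogi, Yamaguchi, and Yamashita~\cite{FFMOYY}.

To state it, take a closed even-dimensional Riemannian manifold $X$, divided by a smooth hypersurface $Y$ into two parts $X_+$ and $X_-$.
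Take a graded hermitian bundle $S=S_+\oplus S_-$ with grading operator $\Gamma$, and on it an odd, formally self-adjoint, elliptic differential operator $D$ of first order, with components $D_\pm$ acting on sections of $S_\pm$.
With $\kappa=\pm1$ on $X_\pm\setminus Y$ and $m>0$, put
\[
  \DW_m:=D+m\kappa\Gamma,\qquad I(m):=\frac{\eta(\DW_m)-\eta(D-m\Gamma)}{2}.
\]
Suppose that $D_+=-\partial_u+A$ on a collar $[-\ell,\ell]\times Y$, where $A$ is self-adjoint, invertible, and independent of $u$.
The main theorem of~\cite{FFMOYY} says that
\begin{equation}\label{eq:old}
  \APS(D|_{X_+})=I(m)
\end{equation}
for all $m$ above a constant that depends on $X$, $S$, and $D$.
There, $\eta(\DW_m)$ is defined by smoothing $\kappa$.

Two of the assumptions have since been studied separately, still for large mass.
Aoki, Fujita, Fukaya, Furuta, Matsuo, Onogi, and Yamaguchi~\cite{Lattice} proved the spectral flow form of~\eqref{eq:old} for Dirac operators without a product structure, provided that the canonical boundary operator is invertible.
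Zhu~\cite{Zhu} allows $A$ to have a kernel when the collar is a product and $X$ is the double of $X_+$; see Remark~\ref{rem:zhu}.
A mod-two analogue is given in~\cite{ModTwo}.

The strongest statement one could hope for is that~\eqref{eq:old}, corrected by a multiple of $h:=\dim\Ker A$, holds for every mass and every collar.
This is false, and the purpose of this paper is to find what holds in its place.
Let $N_\pm$ be the Dirichlet-to-Neumann operators on $Y$ given by
\[
  \ip{N_\pm f}{f}=\min\Big\{\int_{X_\pm}\big(\abs{D_+\psi}^2+m^2\abs{\psi}^2\big)\;\Big|\;\psi|_Y=f\Big\},
  \quad\text{and let}\quad A_m:=\frac{N_+-N_-}{2}.
\]
Then $A_m$ is a self-adjoint elliptic pseudodifferential operator of first order, so it defines an Atiyah-Patodi-Singer boundary condition.
We will prove that
\begin{equation}\label{eq:exact}
  \APS(D|_{X_+};A_m)=I(m)-\frac{\dim\Ker A_m}{2}
\end{equation}
for \emph{every} $m>0$, with \emph{no} assumption on the form of $D$ near $Y$.
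Here $\eta(\DW_m)$ is defined directly from the spectrum of $\DW_m$.
It agrees with the smoothed version when $\DW_m$ is invertible.

Comparing $A_m$ with $A$ has two consequences.
Write $\lambda_A$ for the least modulus of a non-zero eigenvalue of $A$.
First, in the setting of~\cite{FFMOYY}, formula~\eqref{eq:old} holds as soon as
\begin{equation}\label{eq:threshold}
  2m\lambda_A\sinh^2\Big(\ell\sqrt{m^2+\lambda_A^2}\Big)\ge m^2+\lambda_A^2 .
\end{equation}
For every triple $(\ell,\lambda_A,m)$ that violates~\eqref{eq:threshold}, there is a counterexample on a flat $2$-torus.

Second, let $D$ be any operator of Dirac type, or more generally any operator with $D_+=-\partial_u+A(u)$ on the collar and $A(u)$ self-adjoint, and allow $A=A(0)$ to have a kernel.
For $m\ge C\max\{1,\lambda_A^{-1/2}\}$, exactly $h$ eigenvalues $z_1,\dots,z_h$ of $\DW_m$ lie near zero, they are $O(m^{-2})$, and
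\begin{equation}\label{eq:general}
  \APS(D|_{X_+})=\frac{\big(\eta(\DW_m)-\sum_{j=1}^h\sign z_j\big)-\eta(D-m\Gamma)}{2}-\frac h2 .
\end{equation}
The constant $C$ depends only on the collar, and the exponent $1/2$ is optimal.
The small eigenvalues have to be discarded in this way, because $I(m)$ need not converge as $m\to\infty$.
The precise statements are Theorems~\ref{thm:main} and~\ref{thm:sharp}.

A short computation, not needed later, shows where $A_m$ comes from.
If $\DW_m\psi=0$, then $\psi_-=\kappa D_+\psi_+/m$ and $(D_-D_++m^2)\psi_+=0$ away from $Y$.
So $\psi_+$ minimises the energy on each side for its boundary value $f$.
By Green's formula, the two one-sided boundary values of $\psi_-$ correspond to $N_\pm f/m$, and they agree exactly when $A_mf=0$.
On the infinite cylinder $\R\times Y$ we have $N_\pm=\sqrt{A^2+m^2}\pm A$, so that $A_m=A$.

Our proof uses neither an extra dimension nor the Atiyah-Patodi-Singer theorem.
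It joins two known ideas.
One is the Birman-Schwinger principle for sign-indefinite perturbations, in the form studied by Pushnitski~\cite{Pushnitski}.
The other is Poincar\'e's comparison of the interior and exterior energies of a potential; see Khavinson, Putinar, and Shapiro~\cite{KPS}.
We also mention that Moroianu, Ourmi\`eres-Bonafos, and Pankrashkin~\cite{MOP} and Flamencourt~\cite{Flamencourt} recovered eigenvalues of squared Dirac operators on hypersurfaces as large mass limits.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Compression}\label{sec:compression}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section is pure operator theory, and its idea is the following.
Let $K$ be the map that restricts an element of the graph of $D_+$ to $X_+$.
The Birman-Schwinger operator of the domain wall turns out to be $KK^*$, up to a shift and a congruence.
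On the other hand, $K^*K$ measures the fraction of the energy that lies in $X_+$.
These two operators have the same non-zero spectrum, and this converts a spectral flow into the index of a boundary value problem.

For a self-adjoint operator $T$, let $P_>(T)$ be the spectral projection for $(0,\infty)$ and $\Pos(T)$ its range.
A hermitian form is called positive definite on a subspace if it is positive on each non-zero vector; no uniform bound is implied.
The spectral flow $\SF\{T_t\}_{t\in[0,t_1]}$ of a path of self-adjoint Fredholm operators is the net number of eigenvalues that cross a small level $\epsilon>0$ upwards.
Our paths are affine with bounded derivative, so the eigenvalues near zero form analytic branches~\cite[Chapter VII]{Kato}.
For such paths with invertible ends, we use two standard facts.
\begin{itemize}
  \item[(S1)] The eigenvalues of the crossing form $\ip{\dot T_t\psi}{\psi}$ on $\Ker T_t$ are the slopes of the branches through zero. If all crossing forms are non-degenerate, the spectral flow is the sum of their signatures~\cite{RS}.
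  \item[(S2)] If $T_t$ is bounded and $T_t-T_0$ is compact, the spectral flow is the index of $P_>(T_0)\colon\Pos(T_{t_1})\to\Pos(T_0)$~\cite[Section 3]{Lesch}.
\end{itemize}

Let $\cH=\cH_+\oplus\cH_-$ be a graded Hilbert space, with grading operator $\Gamma$ and projections $\Pi_\pm$.
Let $D$ be an odd self-adjoint operator on $\cH$.
Let $Q$ be an orthogonal projection that commutes with $\Gamma$, and assume that $Q(D+i)^{-1}$ is compact.
Put $\DW_m:=D+m(2Q-1)\Gamma$.
For $\abs z<m$, define
\[
  \nu_m(z):=\SF\{D-m\Gamma-z+tQ\Gamma\}_{t\in[0,2m]} .
\]
This path ends at $\DW_m-z$.
As $D-m\Gamma$ has no spectrum in $(-m,m)$, for $-m<z<z'<m$ we have
\begin{equation}\label{eq:count}
  \nu_m(z)-\nu_m(z')=\#\{\text{eigenvalues of $\DW_m$ in $(z,z']$}\}.
\end{equation}
Eigenvalues are always counted with multiplicity.

\begin{lemma}\label{lem:BS}
  Let $T$ be an invertible self-adjoint operator with $QT^{-1}$ compact, and let $t_1>0$.
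  Put $M:=-\Gamma-t_1QT^{-1}Q$ on $Q\cH$.
  Then $\Ker(T+t_1Q\Gamma)\cong\Ker M$ and
  \[
    \SF\{T+tQ\Gamma\}_{t\in[0,t_1]}=\Ind\big(\Pi_-\colon\Pos(M)\to Q\cH_-\big).
  \]
\end{lemma}
\begin{proof}
  For small $\epsilon\ge0$, put $M_{\epsilon,t}:=-\Gamma-tQ(T-\epsilon)^{-1}Q$.
  For $t>0$, the maps $\psi\mapsto v=\Gamma Q\psi$ and $v\mapsto\psi=-t(T-\epsilon)^{-1}v$ are mutually inverse isomorphisms between $\Ker(T-\epsilon+tQ\Gamma)$ and $\Ker M_{\epsilon,t}$.
  The crossing forms on these kernels are
  \[
    \ip{Q\Gamma\psi}{\psi}=\ip{\Gamma v}{v}\quad\text{and}\quad-\ip{(T-\epsilon)^{-1}v}{v}=t^{-1}\ip{\Gamma v}{v}.
  \]
  Choose a small $\epsilon>0$ that is a regular value of all eigenvalue branches of $T+tQ\Gamma$ and is not an eigenvalue at $t=t_1$.
  Write $M_\epsilon:=M_{\epsilon,t_1}$.
  By (S1) and (S2), the spectral flow is the index of $\Pi_-\colon\Pos(M_\epsilon)\to Q\cH_-$.

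  Since $M_\epsilon\le M$, the projection $P_>(M)$ is injective on $\Pos(M_\epsilon)$.
  Fix $\delta>0$ such that $M$ has no spectrum in $(0,2\delta)$.
  Then $P_>(M_\epsilon-\delta)\to P_>(M)$ in norm as $\epsilon\to0$.
  So, for small $\epsilon$, the projection $P_>(M)$ maps $\Pos(M_\epsilon)$ isomorphically onto $\Pos(M)$.
  As $P_>(M)-P_>(M_\epsilon)$ is compact, $\Pi_-$ has the same index on the two spaces.
\end{proof}

Fix $\abs z<m$, and put
\begin{equation}\label{eq:omega}
  \omega:=\sqrt{m^2-z^2},\qquad\theta:=\frac{m+z}{2m}\in(0,1).
\end{equation}
Let $\cV$ be the domain of $D_+$, normed so that
\[
  G\colon\cV\to\cH,\qquad G\psi:=(\omega\psi,-D_+\psi),
\]
is an isometry.
Let $K:=QG\colon\cV\to Q\cH$, and define
\[
  \cE_+(\psi):=\norm{QG\psi}^2,\qquad\cE_-(\psi):=\norm{(1-Q)G\psi}^2,\qquad\fb:=(1-\theta)\cE_+-\theta\cE_- .
\]
The form $\fb$ is represented on $\cV$ by $K^*K-\theta$.
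We use the same letter for a quadratic form and its polarisation.

\begin{proposition}\label{prop:compression}
  The essential spectrum of $K^*K$ is contained in $\{0,1\}$.
  We have $\Ker(\DW_m-z)\cong\Ker(K^*K-\theta)$ and
  \[
    \nu_m(z)=\Ind\big(QD_+\colon\Pos(K^*K-\theta)\to Q\cH_-\big).
  \]
\end{proposition}
\begin{proof}
  Let $R:=(D^2+\omega^2)^{-1}$.
  The projection onto the range of $G$ is
  \[
    GG^*=\begin{pmatrix}\omega^2R&-\omega D_-R\\-\omega D_+R&1-\omega^2R\end{pmatrix}.
  \]
  Thus $KK^*=QGG^*Q$ differs from $\Pi_-$ on $Q\cH$ by a compact operator, which gives the first claim.

  Apply Lemma~\ref{lem:BS} to $T=D-m\Gamma-z$ and $t_1=2m$.
  Since $T^{-1}=(D-m\Gamma+z)R$, we find
  \[
    M=Q\begin{pmatrix}-1+2m(m-z)R&-2mD_-R\\-2mD_+R&1-2m(m+z)R\end{pmatrix}Q=W(KK^*-\theta)W,
  \]
  where $W:=\theta^{-1/2}\Pi_++(1-\theta)^{-1/2}\Pi_-$.
  For $s\in[0,1]$, the operators $W^s(KK^*-\theta)W^s$ are Fredholm with kernels of constant dimension.
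  Their positive spectral projections are therefore norm continuous in $s$, and they differ from $\Pi_-$ by compact operators.
  It follows that $\nu_m(z)$ is the index of $\Pi_-\colon\Pos(KK^*-\theta)\to Q\cH_-$.

  As $\theta>0$, the polar decomposition shows that $K$ maps $\Pos(K^*K-\theta)$ isomorphically onto $\Pos(KK^*-\theta)$, and likewise for the kernels.
  Finally, $\Pi_-K=-QD_+$.
\end{proof}

The spectral subspace can be replaced by any positive subspace that is large enough.
The argument is a standard one for indefinite inner products.

\begin{theorem}\label{thm:comparison}
  Let $V_\pm\subset\cV$ be closed subspaces such that $\fb$ is positive definite on $V_+$, $\fb\le0$ on $V_-$, and $V_++V_-$ has finite codimension $d$.
  Then $QD_+\colon V_+\to Q\cH_-$ is Fredholm, and its index $\iota$ satisfies $\iota\le\nu_m(z)\le\iota+d$.
  If $\fb$ is negative definite on $V_-$, then also
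  \[
    \nu_m(z)+\dim\Ker(\DW_m-z)\le\iota+d .
  \]
\end{theorem}
\begin{proof}
  Let $P_>$, $P_0$, $P_<$ be the positive, zero, and negative spectral projections of the Fredholm operator $K^*K-\theta$.
  There is $\delta>0$ such that $0\le\fb(\psi)\le\norm{P_>\psi}^2-\delta\norm{P_<\psi}^2$ on $V_+$.
  As $P_0$ has finite rank, $P_>V_+$ is closed.
  By definiteness, $P_>$ is injective on $V_+$.

  On $P_>\cV$, the form $\fb$ is an equivalent inner product.
  Let $Z$ be the $\fb$-orthogonal complement of $P_>V_+$ in $P_>\cV$.
  The spaces $V_+$, $Z$, and $P_0\cV$ are mutually $\fb$-orthogonal, and $\fb$ is positive definite on the first two and zero on the third.
  So their sum is direct, and $V_+\oplus Z$ meets $V_-$ only in zero.
  This gives $\dim Z\le d$.
  If $\fb$ is negative definite on $V_-$, the whole sum meets $V_-$ only in zero, and $\dim Z+\dim P_0\cV\le d$.

  By Proposition~\ref{prop:compression}, $K^*K(1-P_>)$ is compact.
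  Hence so are $K(1-P_>)$ and $QD_+(1-P_>)$.
  On $V_+$, the operator $QD_+$ is thus a compact perturbation of $QD_+P_>$, which is Fredholm of index $\nu_m(z)-\dim Z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notation}

Let $X=X_+\cup_YX_-$, $S$, $D$, and $\kappa$ be as in the introduction, with no condition near $Y$.
We apply Section~\ref{sec:compression} to $\cH=L^2(X;S)$, with $Q$ the multiplication by the characteristic function of $X_+$.
Then $\cV$ is the Sobolev space $H^1(X;S_+)$, and
\[
  \cE_\pm(\psi)=\int_{X_\pm}\big(\abs{D_+\psi}^2+\omega^2\abs{\psi}^2\big).
\]
Put $E:=S_+|_Y$ and $H^{s}:=H^{s}(Y;E)$ for $s=\pm1/2$.
For a closed subspace $B\subset H^{1/2}$, we write $\Ind(B)$ for the index of
\[
  D_+\colon\{\psi\in H^1(X_+;S_+)\mid\psi|_Y\in B\}\to L^2(X_+;S_-),
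\]
if this operator is Fredholm.
For a self-adjoint elliptic operator $T$ of first order on $Y$, we set $\APS(D|_{X_+};T):=\Ind(H^{1/2}\cap\Pos(T))$.

We call $D$ \emph{adapted} to an embedded closed collar $[-\ell,\ell]\times Y$, with coordinate $u\ge0$ on $X_+$, if the following holds.
Over the collar, $S_+$ and $S_-$ are identified with the pull-back of $E$, by the identity on $S_+|_Y$, in such a way that the squared $L^2$-norms become $\int\norm{\cdot}_{L^2(Y)}^2\,du$ and
\[
  D_+=-\partial_u+A(u),
\]
where $A(u)$ is a smooth family of formally self-adjoint elliptic operators on $Y$.
In this case we put
\[
  A:=A(0),\qquad h:=\dim\Ker A,\qquad\APS(D|_{X_+}):=\APS(D|_{X_+};A).
\]
We also put $\Lambda:=(1+A^2)^{1/2}$, and fix $c\ge1$ such that
\begin{equation}\label{eq:c}
  \norm{A'(u)g}+\norm{A''(u)g}\le c\norm{\Lambda g}\qquad(\abs u\le\ell,\ g\in C^\infty(Y;E)).
\end{equation}
The collar is a \emph{product} if $A(u)\equiv A$.
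If moreover $h=0$, then $\APS(D|_{X_+})$ is the $L^2$-index on $X_+$ with a half-cylinder attached~\cite[Proposition 3.11]{APS}.
That is the integer computed in~\cite{FFMOYY}.

\begin{lemma}
  Every $D$ of Dirac type is adapted to a geodesic collar of $Y$.
\end{lemma}
\begin{proof}
  Trivialise $S_+$ unitarily along the normal geodesics.
  Identify $S_-$ with $S_+$ by the coefficient of $-\partial_u$ in $D_+$, which is unitary.
  Multiply sections by the square root of the ratio of the volume densities of $\{u\}\times Y$ and $Y$.
  Then the $L^2$-norms have the required form, and $D_++\partial_u$ is tangential.
  By the Clifford relations, its principal symbol is hermitian and invertible.
  So $D_+=-\partial_u+\tilde A(u)+F(u)$, with $\tilde A(u)$ formally self-adjoint and $F(u)$ a skew-hermitian endomorphism.
  Conjugation by the unitary solution of $U'=FU$, $U(0)=1$, removes $F$.
\end{proof}

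For a Clifford connection, the density factor absorbs the mean curvature term, and $A$ is the chiral part of the canonical boundary operator used in~\cite{Lattice}.

\subsection{Dirichlet-to-Neumann operators}

Fix $\abs z<m$, with $\omega$ and $\theta$ as in~\eqref{eq:omega}.
For $f\in H^{1/2}$, let $\cP f\in\cV$ be the element of least norm whose trace on $Y$ is $f$.
Then
\begin{equation}\label{eq:splitting}
  \cV=H^1_0(X_+;S_+)\oplus H^1_0(X_-;S_+)\oplus\cP H^{1/2},
\end{equation}
and this decomposition is orthogonal for both $\cE_+$ and $\cE_-$.
Thus $\fn_\pm(f):=\cE_\pm(\cP f)$ is the minimum of $\cE_\pm$ over the sections with trace $f$.
We put
\[
  \fa_z(f):=\fb(\cP f)=(1-\theta)\fn_+(f)-\theta\fn_-(f).
\]

\begin{proposition}\label{prop:boundary}
  Let $B_\pm\subset H^{1/2}$ be closed subspaces such that $\fa_z$ is positive definite on $B_+$, $\fa_z\le0$ on $B_-$, and $B_++B_-$ has finite codimension $d$.
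  Then $\Ind(B_+)$ is defined, and
  \[
    \Ind(B_+)\le\nu_m(z)\le\Ind(B_+)+d .
  \]
  If $\fa_z$ is negative definite on $B_-$, then $\nu_m(z)+\dim\Ker(\DW_m-z)\le\Ind(B_+)+d$.
\end{proposition}
\begin{proof}
  Apply Theorem~\ref{thm:comparison} to $V_\pm:=H^1_0(X_\pm;S_+)\oplus\cP B_\pm$.
  Restriction to $X_+$ maps $V_+$ isomorphically onto $\{\psi\in H^1(X_+;S_+)\mid\psi|_Y\in B_+\}$.
\end{proof}

Now let $z=0$.
On each side, $\cP f$ is the unique solution of a Dirichlet problem for the strongly elliptic operator $D_-D_++m^2$.
By Green's formula, $\fn_\pm(f)=\ip{N_\pm f}{f}$, where $N_\pm$ is the Poisson operator followed by a differential boundary operator of first order.
Such a composition is a classical pseudodifferential operator of first order~\cite[Chapters 10 and 11]{Grubb}.
With $A_m=(N_+-N_-)/2$, we have $\fa_0(f)=\ip{A_mf}{f}$.

\begin{lemma}\label{lem:elliptic}
  The formally self-adjoint operator $A_m$ is elliptic, and $\Ker A_m\cong\Ker\DW_m$.
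\end{lemma}
\begin{proof}
  The Fredholm operator $K^*K-1/2$ preserves~\eqref{eq:splitting} and equals $\pm1/2$ on the first two summands.
  Its third block represents $\fa_0$.
  So $A_m\colon H^{1/2}\to H^{-1/2}$ is Fredholm, with kernel isomorphic to $\Ker\DW_m$ by Proposition~\ref{prop:compression}.
  A classical pseudodifferential operator of first order that is Fredholm between these spaces is elliptic~\cite[Section 19.5]{Hormander}.
\end{proof}

\subsection{Product collars}

We compare $A_m$ with $A$ by Dirichlet-Neumann bracketing, starting in dimension one.
For a smooth real function $a$ on $[0,L]$, consider the energy
\[
  \int_0^L\big(\abs{y'-ay}^2+m^2\abs y^2\big)\,du,\qquad y(0)=1 .
\]
Let $\free_L(a)$ be its minimum when $y(L)$ is free, and $\diri_L(a)$ its minimum when $y(L)=0$.
Thus $0<\free_L(a)\le\diri_L(a)$.
A minimiser $y$ is real, and with $w:=(ay-y')/m$ it is characterised by
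\begin{equation}\label{eq:ode}
  y'=ay-mw,\qquad w'=-aw-my,
\end{equation}
together with $w(L)=0$ in the free case and $y(L)=0$ in the other.
Since $(yw)'=-m(y^2+w^2)$, we have $yw>0$ on $[0,L)$, and the minimum equals $mw(0)/y(0)$.

For $m,x>0$, put
\[
  \Phi_\ell(m,x):=2mx\,\frac{\sinh^2\big(\ell\sqrt{m^2+x^2}\big)}{m^2+x^2}.
\]
This function increases strictly from $0$ to $\infty$ in each variable.
Let $m_*(\ell,x)$ be the solution $m$ of $\Phi_\ell(m,x)=1$.

\begin{lemma}\label{lem:onedim}
  We have $\free_L(a)\,\diri_L(-a)=m^2$.
  For a constant $x>0$,
  \[
    \free_\ell(x)\ge m\iff\diri_\ell(-x)\le m\iff\Phi_\ell(m,x)\ge1 .
  \]
\end{lemma}
\begin{proof}
  Exchanging $y$ and $w$ in~\eqref{eq:ode} replaces $a$ by $-a$ and exchanges the two conditions at $L$.
  This proves the identity and the first equivalence.
  Let $r:=\sqrt{m^2+x^2}$.
  The minimiser for $\diri_\ell(\pm x)$ is $\sinh((\ell-u)r)/\sinh(\ell r)$, and $\diri_\ell(\pm x)=r\coth(\ell r)\pm x$.
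  Squaring the inequality $r\coth(\ell r)\le m+x$ turns it into $r^2/\sinh^2(\ell r)\le2mx$.
\end{proof}

\begin{proposition}\label{prop:product}
  Suppose that the collar is a product, and that $\Phi_\ell(m,\lambda)\ge1$ for some $\lambda>0$.
  Then $\fa_0$ is positive definite on the spectral subspace of $A$ in $H^{1/2}$ for $[\lambda,\infty)$, and negative definite on that for $(-\infty,-\lambda]$.
\end{proposition}
\begin{proof}
  We claim that, for $f\ne0$,
  \begin{equation}\label{eq:bracketing}
    \ip{\free_\ell(\pm A)f}{f}\le\fn_\pm(f)<\ip{\diri_\ell(\pm A)f}{f}.
  \end{equation}
  For the lower bound, discard the energy outside the collar and expand in eigensections of $A$.
  The sign of $A$ on $X_-$ comes from the reflection $u\mapsto-u$.
  The right-hand side is the energy on $X_\pm$ of the $H^1$-section
  \[
    \sinh\big((\ell-\abs u)\Omega\big)\sinh(\ell\Omega)^{-1}f,\qquad\Omega=(m^2+A^2)^{1/2},
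  \]
  extended by zero.
  Its normal derivative jumps at $\abs u=\ell$, whereas $\cP f$ is smooth away from $Y$.
  So it is not the minimiser, and the upper bound is strict.

  By Lemma~\ref{lem:onedim}, we get $\fn_+(f)\ge m\norm f^2>\fn_-(f)$ on the first subspace, and $\fn_-(f)\ge m\norm f^2>\fn_+(f)$ on the second.
\end{proof}

\subsection{General collars}

When $A(u)$ varies, each of $\fn_+$ and $\fn_-$ acquires a correction of order $1/m$.
The two corrections are equal, so they cancel in $A_m$.

\begin{proposition}\label{prop:adapted}
  Suppose that $D$ is adapted to the collar.
  There is a constant $C_1$, depending only on $\ell$ and $c$, such that
  \[
    \Big|\fa_z(f)-\Big\langle\Big(A-\frac zm\sqrt{\omega^2+A^2}\Big)f,f\Big\rangle\Big|\le C_1\Big\langle\frac{1+A^2}{m^2+A^2}f,f\Big\rangle
  \]
  for all $m\ge2$, $\abs z\le1$, and $f\in H^{1/2}$.
\end{proposition}
\begin{proof}
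  We may take $f$ smooth and, after shortening the collar, $\ell\le1/(2c)$.
  Constants $C$ depend only on $\ell$ and $c$.
  Put
  \[
    \Omega:=(\omega^2+A^2)^{1/2},\qquad\norm g_s:=\norm{\Lambda^sg},\qquad\psi_0(u):=e^{-u\Omega}f,\qquad\rho:=\norm{\Lambda\Omega^{-1}f}^2 .
  \]
  Since $\omega\ge1$, we have $1\le\Lambda\le\Omega\le\omega\Lambda$.
  The spectral theorem gives
  \begin{equation}\label{eq:moments}
    \int_0^\infty(u+u^2)\norm{\psi_0}_1^2\,du\le\rho,\qquad
    \int_0^\infty\norm{\psi_0}_{1/2}^2\,du=\tfrac12\ip{\Lambda\Omega^{-1}f}{f}\le\omega\rho .
  \end{equation}
  By~\eqref{eq:c}, symmetry, and interpolation, the forms of $A'(u)$ and $A''(u)$ are bounded by $c$ with respect to $\norm\cdot_{1/2}$.
  Hence $r(f):=\int_0^\infty\ip{A'(0)\psi_0}{\psi_0}\,du$ satisfies $\abs{r(f)}\le c\omega\rho$.
  We will show that
  \begin{equation}\label{eq:DNexpansion}
    \abs[\big]{\fn_\pm(f)-\ip{(\Omega\pm A)f}{f}-r(f)}\le C\rho .
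  \end{equation}
  This implies the proposition, because $1-2\theta=-z/m$, $\abs{z\,r(f)/m}\le c\rho$, and $\omega^2\ge m^2/2$.
  The reflection $u\mapsto-u$ replaces $A(u)$ by $-A(-u)$ in the energy.
  It changes the sign of $A$ and preserves $A'(0)$, so it is enough to treat $\fn_+$.

  For sections supported in $[0,\ell)\times Y$, integration by parts gives
  \begin{equation}\label{eq:parts}
    \cE_+(\psi,\phi)=\ip{A\psi(0)}{\phi(0)}+(e_0+e_1+e_2)(\psi,\phi),
  \end{equation}
  where, with integrals over $[0,\ell]$,
  \begin{gather*}
    e_0:=\int\big(\ip{\psi'}{\phi'}+\ip{\Omega\psi}{\Omega\phi}\big),\qquad e_2:=\int\ip{A'(u)\psi}{\phi},\\
    e_1:=\int\big(\ip{A(u)\psi}{A(u)\phi}-\ip{A\psi}{A\phi}\big).
  \end{gather*}
  From $\norm{(A(u)-A)g}\le cu\norm g_1\le\norm g_1/2$, we obtain
  \begin{equation}\label{eq:eone}
    \abs{e_1(\psi,\phi)}\le C\int u\norm\psi_1\norm\phi_1,\qquad\norm g_1\le2\big(\norm{A(u)g}+\norm g\big).
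  \end{equation}

  Choose a cut-off function $\chi(u)$, equal to $1$ on $[0,\ell/4]$ and supported in $[0,\ell/2)$, and put $\psi:=\chi\psi_0$.
  Then
  \begin{equation}\label{eq:projection}
    \fn_+(f)=\cE_+(\psi)-\sup_{0\ne\phi\in H^1_0(X_+;S_+)}\frac{\abs{\cE_+(\psi,\phi)}^2}{\cE_+(\phi)} .
  \end{equation}
  Since $\psi_0''=\Omega^2\psi_0$, we have $e_0(\psi)=\ip{\Omega f}{f}+\int(\chi')^2\norm{\psi_0}^2$.
  Each of
  \[
    \int(\chi')^2\norm{\psi_0}^2,\qquad e_1(\psi),\qquad e_2(\psi)-r(f)=\int_0^\infty\ip{(\chi^2A'(u)-A'(0))\psi_0}{\psi_0}
  \]
  is at most $C\int_0^\infty u\norm{\psi_0}_1^2\le C\rho$ in modulus.
  So~\eqref{eq:DNexpansion} holds with $\cE_+(\psi)$ in place of $\fn_+(f)$.

  It remains to bound the supremum in~\eqref{eq:projection} by $C\rho$.
  Multiply $\phi$ by a cut-off function that equals $1$ on $[0,\ell/2]$ and is supported in $[0,\ell)$.
  This preserves $\cE_+(\psi,\phi)$ and increases $\cE_+(\phi)$ by at most a factor $C$, so we may assume that $\phi$ is supported in $[0,\ell)\times Y$.
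  By~\eqref{eq:parts} and~\eqref{eq:eone}, $\int\norm\phi_1^2\le8\cE_+(\phi)+8c\int\norm\phi_1\norm\phi$.
  Together with $\omega^2\int\norm\phi^2\le\cE_+(\phi)$, this yields
  \[
    \int\big(\norm\phi_1^2+\norm{\Omega\phi}^2+\omega\norm\phi_{1/2}^2\big)\le C\cE_+(\phi).
  \]
  As $\phi(0)=0$, we have $e_0(\psi,\phi)=\int\ip{2\chi'\Omega\psi_0-\chi''\psi_0}{\phi}$.
  Therefore
  \[
    \abs{\cE_+(\psi,\phi)}\le C\int u\norm{\psi_0}_1\norm{\Omega\phi}+C\int\norm{\psi_0}_{1/2}\norm\phi_{1/2}\le C\rho^{1/2}\cE_+(\phi)^{1/2}
  \]
  by the Cauchy-Schwarz inequality and~\eqref{eq:moments}.
\end{proof}

\subsection{The eta invariant without smoothing}

The jump of $\kappa$ produces terms on $Y$ in the heat expansion, and these could add a local term to $\eta(\DW_m)$.
A parity argument rules this out.
Let $n:=\dim X$, which is even.

\begin{lemma}\label{lem:heat}
  As $t\to0$, the trace $\Tr(\kappa\Gamma e^{-t\DW_\mu^2})$ has an asymptotic expansion in integer powers of $t$, uniformly for $\mu\in[0,m]$.
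\end{lemma}
\begin{proof}
  The operator $\DW_\mu^2$ acts as $D^2+\mu^2$ on each side of $Y$, under the condition that $\psi$ and $\DW_\mu\psi$ do not jump across $Y$.
  Folding a neighbourhood of $Y$ along $Y$ turns this into a differential boundary condition for a system of twice the rank, as in~\cite{GKV}.
  Its principal part says that $\psi$ and its normal derivative do not jump.
  The problem is elliptic with parameter off the positive real axis.
  Indeed, a decaying solution of the homogeneous model problem is a decaying solution on all of $\R$ of an ordinary differential system with constant coefficients, so it vanishes.

  We use the following outcome of the local parametrix construction for such problems; see~\cite{Seeley,Greiner} and~\cite[Section 1.11]{Gilkey}.
  Locally uniformly in $\mu$,
  \[
    \Tr(\kappa\Gamma e^{-t\DW_\mu^2})\sim\sum_{j\ge0}t^{j-n/2}\int_X\alpha_j+\sum_{k\ge0}t^{(k+1-n)/2}\int_Y\beta_k ,
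  \]
  and the densities $\beta_k$ have the following form.
  Take coordinates centred at a point of $Y$ with $X_+=\{x_n\ge0\}$, and a graded frame.
  Write $D=\sum_{j=1}^n\sigma_j(x)\partial_j+\sigma_0(x)$.
  Give weight $\abs\gamma$ to $\partial^\gamma\sigma_j(0)$ for $j\ge1$, weight $\abs\gamma+1$ to $\partial^\gamma\sigma_0(0)$, and weight $1$ to $\mu$.
  Then $\beta_k(0)$ is a universal polynomial, homogeneous of weight $k$, in the variables of positive weight, with coefficients that depend on $\sigma_1(0),\dots,\sigma_n(0)$.
  The construction is covariant under linear changes of the tangential coordinates and constant changes of frame of the folded system.

  Consider $(U\psi)(x):=\Gamma\psi(-x)$, which after folding is a change of this kind.
  Since $D$ is odd,
  \[
    U\DW_\mu U^{-1}=\sum_{j=1}^n\sigma_j(-x)\partial_j-\sigma_0(-x)-\mu\kappa\Gamma,\qquad U\kappa\Gamma U^{-1}=-\kappa\Gamma .
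  \]
  In the conjugated operator, each variable of weight $p$ is multiplied by $(-1)^p$.
  Its density at the origin, formed with $\kappa\Gamma$, is therefore $(-1)^k\beta_k(0)$.
  By covariance and the second identity, the same density is $-\beta_k(0)$.
  So $\beta_k=0$ for even $k$, and the remaining exponents are integers.
\end{proof}

\begin{proposition}\label{prop:eta}
  The series $\sum\sign z\,\abs z^{-s}$ over the non-zero eigenvalues of $\DW_m$ extends meromorphically to the complex plane and is holomorphic at $s=0$.
  With $\eta(\DW_m)$ defined as its value there,
  \[
    I(m)=\nu_m(0)+\tfrac12\dim\Ker\DW_m .
  \]
\end{proposition}
\begin{proof}
  Label the eigenvalues of $\DW_\mu$ as analytic functions $z_j(\mu)$, with orthonormal eigensections $\psi_j(\mu)$.
  We have $z_j'=\ip{\kappa\Gamma\psi_j}{\psi_j}\in[-1,1]$.
  Together with Weyl's law for $D$, this justifies the termwise operations below.
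  It also shows that
  \[
    J:=\sum_j\big(\sign z_j(m)-\sign z_j(0)\big),\qquad\sign0:=0,
  \]
  is a finite sum.
  Put $\Theta_\mu(t):=\sum_j\sign z_j(\mu)\erfc\big(\sqrt t\,\abs{z_j(\mu)}\big)$.
  The spectrum of $D$ is symmetric, so $\Theta_0=0$.
  From $\sign x\,\erfc\abs x=\sign x-\erf x$, we get
  \[
    \Theta_m(t)=J-2\sqrt{t/\pi}\int_0^m\Tr(\kappa\Gamma e^{-t\DW_\mu^2})\,d\mu .
  \]
  By Lemma~\ref{lem:heat}, $\Theta_m(t)-J$ has an expansion in odd powers of $\sqrt t$.
  For $\operatorname{Re}s>n$, the eta function is the quotient
  \[
    \int_0^\infty t^{s/2-1}\Theta_m(t)\,dt\Big/\int_0^\infty t^{s/2-1}\erfc\sqrt t\,dt .
  \]
  Both integrals extend meromorphically, and near $s=0$ they are $2J/s+O(1)$ and $2/s+O(1)$.
  Hence $\eta(\DW_m)=J$.
  In other words, $\eta(\DW_m)$ is twice the spectral flow from $D$ to $\DW_m$, plus $\dim\Ker\DW_m-\dim\Ker D$.

  The same argument applies to any smooth real function in place of $\kappa$, since the terms $\beta_k$ are then absent.
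  Apply it to the constant $-1$, subtract, and use the homotopy invariance of the spectral flow.
\end{proof}

\begin{remark}
  Suppose that $\DW_m$ is invertible, and that $\tilde\kappa\colon X\to[-1,1]$ is smooth and $L^2$-close to $\kappa$.
  By the H\"older and Sobolev inequalities, $\tilde\kappa-\kappa$ is small as an operator from $H^1$ to $L^2$.
  The segment from $\DW_m$ to $D+m\tilde\kappa\Gamma$ then consists of invertible operators, and the proof above gives $\eta(\DW_m)=\eta(D+m\tilde\kappa\Gamma)$.
  So our eta invariant extends that of~\cite{FFMOYY}.
\end{remark}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
  Let $X=X_+\cup_YX_-$ be a closed Riemannian manifold of even dimension, and $D$ an odd, formally self-adjoint, elliptic differential operator of first order on it.
  \begin{enumerate}
    \item For every $m>0$,
    \[
      \frac{\eta(D+m\kappa\Gamma)-\eta(D-m\Gamma)}{2}=\APS(D|_{X_+};A_m)+\frac{\dim\Ker A_m}{2}.
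    \]
    \item Suppose that $D$ has a product collar $[-\ell,\ell]\times Y$.
    For every $m\ge m_*(\ell,\lambda_A)$, that is, whenever~\eqref{eq:threshold} holds,
    \[
      0\le I(m)-\APS(D|_{X_+})\le h .
    \]
    If $h=0$, then $\DW_m$ is invertible and~\eqref{eq:old} holds for all these $m$.
    \item Suppose that $D$ is adapted to a collar, and put $\lambda:=\min\{1,\lambda_A\}$.
    There is a constant $C$, depending only on $\ell$ and $c$, such that the following holds for $m\ge C\lambda^{-1/2}$.
    The operator $\DW_m$ has exactly $h$ eigenvalues $z_1,\dots,z_h$ in $[-\lambda/2,\lambda/2]$, they satisfy $\abs{z_j}\le Cm^{-2}$, and
    \[
      I(m)=\APS(D|_{X_+})+\frac h2+\frac12\sum_{j=1}^h\sign z_j .
    \]
  \end{enumerate}
\end{theorem}
\begin{proof}
  (1) By Lemma~\ref{lem:elliptic}, $H^{1/2}$ is the direct sum of its intersections $B_+$ and $B_-$ with the positive and the non-positive spectral subspaces of $A_m$.
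  Proposition~\ref{prop:boundary} with $d=0$ gives $\nu_m(0)=\APS(D|_{X_+};A_m)$.
  Now use Proposition~\ref{prop:eta} and $\Ker\DW_m\cong\Ker A_m$.

  (2) Let $B_\pm:=H^{1/2}\cap\Pos(\pm A)$, so that $d=h$.
  By Propositions~\ref{prop:product} and~\ref{prop:boundary},
  \[
    \APS(D|_{X_+})\le\nu_m(0)\le\nu_m(0)+\dim\Ker\DW_m\le\APS(D|_{X_+})+h .
  \]
  Proposition~\ref{prop:eta} gives the claim.

  (3) Let $C_1$ be as in Proposition~\ref{prop:adapted}.
  Choose $C$ with $C\ge2$, $C\ge4C_1$, and $C^2>8C_1$.
  Then $\delta:=2C_1m^{-2}<\lambda/4$.
  Let $\delta<\abs z\le\lambda/2$, and consider the functions
  \[
    g(x):=x-\frac zm\sqrt{\omega^2+x^2},\qquad e(x):=C_1\frac{1+x^2}{m^2+x^2}\le\frac{C_1}{m^2}+\frac{C_1\abs x}{2m}.
  \]
  We have $g(z)=0$ and $g'\ge1/2$.
  So $g(x)$ has the sign of $x-z$, and $\abs{g(x)}\ge\abs{x-z}/2$.
  At $x=0$, this gives $\abs{g(0)}>\delta/2=e(0)$.
  For $\abs x\ge\lambda$, it gives $\abs{g(x)}\ge\abs x/4>e(x)$.
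  Thus $\abs g>e$ on the spectrum of $A$.

  By Proposition~\ref{prop:adapted}, $\pm\fa_z$ is positive definite on $B_\pm:=H^{1/2}\cap\Pos(\pm(A-z))$.
  These spaces are complementary.
  By Proposition~\ref{prop:boundary}, $z$ is not an eigenvalue of $\DW_m$, and
  \[
    \nu_m(z)=\Ind(B_+)=\begin{cases}\APS(D|_{X_+})&(\delta<z\le\lambda/2),\\\APS(D|_{X_+})+h&(-\lambda/2\le z<-\delta).\end{cases}
  \]
  By~\eqref{eq:count}, there are exactly $h$ eigenvalues in $[-\lambda/2,\lambda/2]$, they lie in $[-\delta,\delta]$, and
  \[
    \nu_m(0)=\APS(D|_{X_+})+\#\{j\mid z_j>0\}.
  \]
  Adding $\frac12\#\{j\mid z_j=0\}$ gives $I(m)$ by Proposition~\ref{prop:eta}.
\end{proof}

\begin{remark}
  The parity of $\dim X$ enters only through Proposition~\ref{prop:eta}.
  Theorem~\ref{thm:main} holds in every dimension at least two if $I(m)$ is read as $\nu_m(0)+\frac12\dim\Ker\DW_m$.
\end{remark}

\begin{remark}
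  We have $m_*(\ell,\lambda)<1/(2\ell^2\lambda)$, and $m_*(\ell,\lambda)\sim(2\ell)^{-1}\log(1/\lambda)$ as $\lambda\to0$.
  For the open collar $(-4,4)\times Y$ of~\cite{FFMOYY}, let $\ell\to4$.
  Then~\eqref{eq:old} holds for all $m>m_*(4,\lambda_A)$, and in particular for $m\ge1/(32\lambda_A)$, whatever $X$ and $D$ are outside the collar.
\end{remark}

\subsection{Sharpness}

\begin{theorem}\label{thm:sharp}
  Each of the following occurs for a Dirac operator coupled to a $U(1)$-connection on a flat $2$-torus, with $\DW_m$ invertible at the masses in question.
  \begin{enumerate}
    \item Given any $\ell,\lambda>0$ and $0<m<m_*(\ell,\lambda)$, there is an operator with a product collar $[-\ell,\ell]\times Y$, $h=0$, $\lambda_A=\lambda$, and $I(m)=\APS(D|_{X_+})-2$.
    \item For every small $\lambda>0$, there is an adapted operator with $\ell=1$, $c=4$, $h=0$, $\lambda_A=\lambda$, and $I(m)=\APS(D|_{X_+})-2$ at $m=\frac12\lambda^{-1/2}$.
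    \item There are an operator with a product collar and $h=2$, and masses $m_j\to\infty$, such that $I(m_j)=\APS(D|_{X_+})+1+(-1)^j$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $a$ be a smooth real function on $[0,L]$ that vanishes near $L$ and has a smooth even extension at $0$.
  Extend it to $\R/4L\Z$ by $a(-u)=a(u)$ and $a(2L-u)=-a(u)$.
  Suppose that $0\le a(0)<k_0/2$, and put
  \[
    X:=(\R/4L\Z)\times(\R/2\pi k_0^{-1}\Z),\qquad X_+:=\{0\le u\le2L\},\qquad D_+:=-\partial_u-i\partial_v+a(u),
  \]
  where $(u,v)$ are the coordinates.
  The wall consists of two circles.
  In the inward coordinate, their collars carry the families $A(u)=\mp i\partial_v+a(u)$.
  So $A$ has the eigenvalues $k+a(0)$ with $k\in k_0\Z$, each twice.
  Write $H^{1/2}=B^{>}\oplus B^0\oplus B^{<}$ according to the sign of $k$.
  Then $\APS(D|_{X_+})$ equals $\Ind(B^>)+2$ if $a(0)>0$, and $\Ind(B^>)$ if $a(0)=0$.
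  In each example we will arrange that
  \begin{equation}\label{eq:high}
    \text{$\fa_0$ is positive definite on $B^>$ and negative definite on $B^<$.}
  \end{equation}

  The operators $N_\pm$ preserve the space $B^0$ of locally constant boundary values.
  The reflection $u\mapsto2L-u$ preserves the energy of $v$-independent functions.
  Hence the boundary values $(1,1)$ and $(1,-1)$ are eigenvectors of $N_\pm$, with eigenvalues $\free_L(\pm a)$ and $\diri_L(\pm a)$.
  By Lemma~\ref{lem:onedim}, both eigenvalues of $A_m$ on $B^0$ have the sign of $\free_L(a)\diri_L(a)-m^2$.
  Moreover, $B^0$ is $\fa_0$-orthogonal to $B^>\oplus B^<$.
  Under~\eqref{eq:high}, Propositions~\ref{prop:boundary} and~\ref{prop:eta} therefore give
  \begin{equation}\label{eq:torus}
    I(m)=\begin{cases}\Ind(B^>)+2&\text{if }\free_L(a)>m,\\\Ind(B^>)&\text{if }\diri_L(a)<m,\end{cases}
  \end{equation}
  and $\DW_m$ is invertible in both cases.

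  (1) Take $L=\ell+2$ and $a=a_0-T\beta$.
  Here $a_0=\lambda$ on $[0,\ell]$, $a_0=0$ on $[\ell+1,L]$, and $\beta\ge0$ is smooth and positive exactly on $(\ell,\ell+1)$.
  Choose $k_0>2\lambda$ with $\Phi_\ell(m,k_0-\lambda)\ge1$.
  By Proposition~\ref{prop:product}, \eqref{eq:high} holds for every $T$.
  Define a continuous test function $y$ as follows.
  On $[0,\ell]$ it is the minimiser for $\free_\ell(\lambda)$, on $[\ell,\ell+1]$ it solves $y'=ay$, and on $[\ell+1,L]$ it is linear with $y(L)=0$.
  As $T\to\infty$, its energy on $[\ell,L]$ tends to zero by dominated convergence.
  By Lemma~\ref{lem:onedim}, $\free_\ell(\lambda)<m$.
  So $\diri_L(a)<m$ for large $T$, and~\eqref{eq:torus} applies.

  (2) Take $L=2$, $k_0=2$, and $a=\lambda-u^2$ on $[0,1]$, where $\lambda=1/(4m^2)$.
  The eigenvalues of $A$ with $k\ne0$ have modulus at least $1$, so Proposition~\ref{prop:adapted} gives~\eqref{eq:high} for large $m$.
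  The test function $y=\sinh(m(1-u))/\sinh m$, extended by zero, yields
  \[
    \diri_L(a)\le m\coth m+\lambda+\int_0^1(a^2+a')y^2\,du=m-\frac1{4m^2}+O(m^{-5}).
  \]
  This is less than $m$ for large $m$.

  (3) Take $L=3$, $\ell=1$, $k_0=1$, and $a=\sum_{j\ge1}(-1)^j\epsilon_j\beta_j$.
  Here $\epsilon_j>0$, and $\beta_j\ge0$ is a non-zero smooth function supported in $(r_j,r_{j-1})$, where $r_j=1+2^{-j}$.
  By Proposition~\ref{prop:product}, \eqref{eq:high} holds for $m\ge1$.

  For either minimiser in~\eqref{eq:ode}, put $\tau:=(w-y)/(w+y)$.
  Then $\abs\tau\le1$, and the minimum minus $m$ has the sign of $\tau(0)$.
  We compute $\tau'=2m\tau-a(1-\tau^2)$, so that
  \[
    \tau(u)=e^{-2m(3-u)}\tau(3)+\int_u^3e^{-2m(s-u)}a(s)\big(1-\tau(s)^2\big)\,ds .
  \]
  In particular, $\tau\to0$ uniformly on $[0,2]$ as $m\to\infty$.
  Suppose that the series for $a$ is stopped at its $j$-th term.
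  For large $m$, that term contributes at least a positive multiple of $e^{-2mr}$ to $(-1)^j\tau(0)$, for some $r<r_{j-1}$.
  The other contributions are $O(e^{-2mr_{j-1}})$.
  So there is $m_j\ge j$ at which both $\free_L(a)-m_j$ and $\diri_L(a)-m_j$ have the sign $(-1)^j$.
  For fixed mass, $\free_L$ and $\diri_L$ are continuous in the supremum norm of $a$.
  We can therefore choose the $\epsilon_j$ inductively so small that the series converges in $C^\infty$ and all these signs persist for its sum.
  Now apply~\eqref{eq:torus}.
\end{proof}

\begin{remark}\label{rem:zhu}
  The formula stated in~\cite{Zhu} has the constant correction term $h$.
  This is what Theorem~\ref{thm:main}(3) gives if all the $z_j$ are counted as positive.
  Theorem~\ref{thm:sharp}(3) shows that a convention of this kind is necessary.
  For the eta invariant defined by the actual spectrum of $\DW_m$, no correction term independent of $m$ is valid in general.
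\end{remark}

\begin{remark}
  At the end of~\cite{FFMOYY}, it is asked whether a regularised form of~\eqref{eq:old} holds for their auxiliary operator $\widehat D$ on $\R\times X$, with a second wall of mass $M$ along the boundary of $[-10,10]\times X$.
  The answer is yes if the spectral flow is taken as the regularisation.
  Near the second wall, $\widehat D$ is a product with boundary operator $\widehat A=(D-m\Gamma)\oplus(-\DW_m)$, which is invertible in that setting.
  Section~\ref{sec:compression} applies because $[-10,10]\times X$ is compact.
  Proposition~\ref{prop:boundary} and the non-strict form of~\eqref{eq:bracketing} also apply, since they use only the spectral theorem and the fact that $\widehat D$ and $\widehat A$ have domain $H^1$.
  So the spectral flow equals the Atiyah-Patodi-Singer index for all $M>m_*(\ell,\lambda_{\widehat A})$, where $\ell$ is the half-width of the product collar.
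\end{remark}

One question remains open here.
Proposition~\ref{prop:compression} needs no regularity of $Y$, so it expresses the spectral flow as an index on $X_+$ even when $X_+$ has corners.
Proposition~\ref{prop:adapted}, however, uses a smooth collar.
For a polyhedral wall, does the form $\fa_0$ converge as $m\to\infty$, and which matching conditions along the edges does the limit select?

\end{document}
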